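\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{An isoperimetric inequality for the von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ball has the least von Neumann entropy among all measurable regions of a given large volume. This holds for the ideal Fermi and Bose gases at any positive temperature, in any dimension $N\geq 2$, and for the entanglement entropy of the integer quantum Hall states. The inequality has a quadratic remainder, and follows from an isoperimetric theorem for isotropic submodular functionals.
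\end{abstract}

\maketitle

\section{Introduction}

The \emph{strong subadditivity} of the entropy \cite{LR} says that the entropies of a quantum state restricted to regions of space satisfy
\begin{equation}\label{ssa}
S(E\cup E')+S(E\cap E')\leq S(E)+S(E')\,.
\end{equation}
The perimeter satisfies the same inequality. For many homogeneous and isotropic states the two quantities are also linked by an \emph{area law}: for a fixed smooth domain $\Omega$,
\begin{equation}\label{arealaw}
S(R\Omega)=a R^N|\Omega|+bR^{N-1}\Per(\Omega)+o(R^{N-1})\qquad\text{as }R\to\infty\,.
\end{equation}
This raises the question whether the entropy has the isoperimetric property, that is, whether the ball is its exact minimizer at fixed volume.

We consider the quasi-free states whose one-particle density operator $K$ on $L^2(\R^N)$, $N\geq2$, is one of the following.
\begin{itemize}
\item[(F)] The Fermi gas: $K=(e^{\beta(-\Delta-\mu)}+1)^{-1}$, with $\beta>0$ and $\mu\in\R$.
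\item[(B)] The Bose gas: $K=(e^{\beta(-\Delta-\mu)}-1)^{-1}$, with $\beta>0$ and $\mu<0$.
\item[(L)] Filled Landau levels: $N=2$, and $K\neq0$ is the projection on the sum of finitely many eigenspaces of $(-i\partial_1+x_2/2)^2+(-i\partial_2-x_1/2)^2$.
\end{itemize}
The entropy of a set $E$ of finite measure is $S(E)=\tr\eta(\chi_EK\chi_E)\in[0,+\infty]$, where
\[
\eta(t)=\begin{cases}-t\log t-(1-t)\log(1-t)&\text{in cases (F) and (L),}\\ -t\log t+(1+t)\log(1+t)&\text{in case (B).}\end{cases}
\]
In case (L) the state is pure, and $S(E)$ is the entanglement entropy between $E$ and its complement. We write $B_R=\{|x|<R\}$. For a set with $|E|=|B_R|$, the deficit of a functional $F$ and the asymmetry are
\begin{align*}
D_F(E)=F(E)-F(B_R)\,, && \delta(E)=\inf_{x\in\R^N}\frac{|E\Delta(x+B_R)|}{|E|}\,.
\end{align*}

\begin{main}[Isoperimetric inequality for the entropy]\label{thmA}
In each of the cases {\rm (F), (B), (L)} there are $R_0,\,c>0$, depending only on $K$, such that for every $R\geq R_0$ and every measurable set $E$ with $|E|=|B_R|$,
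\begin{equation}\label{mainineq}
S(E)\geq S(B_R)+c\,R^{N-1}\delta(E)^2\,.
\end{equation}
Moreover $S(B_R)<\infty$, so balls are the only minimizers.
\end{main}

For the expansion \eqref{arealaw} see \cite{LSS1,So} in case (F) and \cite{CE,LSS2} in case (L). Applied to ellipsoids, it shows that in these cases the exponent $2$ and the factor $R^{N-1}$ in \eqref{mainineq} are optimal. Its remainder depends on $\Omega$, so it does not identify the minimizer at any volume. When $K$ is the projection on the lowest Landau level, the disc is a minimizer for every area. This follows from the inequality for sums of Toeplitz eigenvalues conjectured by Nicola, Riccardi and Tilli \cite{NRT}, for which see Abreu \cite{Ab} and De Palma \cite{DP}. To our knowledge, the minimality of the ball was not known for any of the other states. Related extremal problems for the universal part of the entropy in conformal field theories are studied in \cite{FGS,BCLM}; the second paper also relies on \eqref{ssa}.

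Symmetrization does not seem to help. Already the quadratic term $\tr(\chi_EK\chi_E)^2$ has the kernel $|K(x,y)|^2$, which in general is not a decreasing function of $|x-y|$. We use instead only \eqref{ssa}, isotropy, and the decay of correlations, in the following form. Let $\cD$ be the set of measurable functions $\rho:\R^N\to[0,1]$, with the topology of $L^1_{\rm loc}$. Sets are identified with their characteristic functions.

\begin{defin}\label{defadm}
A functional $F:\cD\cap L^1\to\R$ with $F(0)=0$ is \emph{admissible} if there are continuous functions $h(\rho;x)$ and $j(\rho;x,y)$ of $\rho\in\cD$ and $x,y\in\R^N$ with the following properties. They do not change when the same isometry is applied to all their arguments. Writing $\rho_t=(1-t)\rho_0+t\rho_1$, one has
\begin{align}
F(\rho_1)-F(\rho_0)&=\int_0^1\!\!\int h(\rho_t;x)(\rho_1-\rho_0)(x)\,dx\,dt &&\text{on }\cD\cap L^1,\label{first}\\
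h(\rho_1;x)-h(\rho_0;x)&=-\int_0^1\!\!\int j(\rho_t;x,y)(\rho_1-\rho_0)(y)\,dy\,dt &&\text{on }\cD,\label{second}
\end{align}
and $0\leq j(\rho;x,y)\leq\Lambda e^{-|x-y|/\Lambda}$ for some $\Lambda>0$. We say that $F$ is \emph{strictly admissible} if, for some $\lambda>0$, also $j(\rho;x,y)\geq\lambda$ whenever $|x-y|\leq\lambda$.
\end{defin}

Since $h$ is nonincreasing in $\rho$, \eqref{first} shows that an admissible functional is submodular, that is, it satisfies \eqref{ssa}.

\begin{main}[Large balls minimize submodular functionals]\label{thmB}
Let $N\geq2$ and let $F$ be strictly admissible. There are $R_0,\,c>0$ such that $D_F(E)\geq c\,R^{N-1}\delta(E)^2$ for every $R\geq R_0$ and every measurable set $E$ with $|E|=|B_R|$.
\end{main}

Up to a multiple of the volume, these functionals are generalized perimeters of the kind introduced in \cite{CMP}. The simplest one is $\int_E\int_{E^c}k(x-y)$, with $k\geq0$ radial, continuous and exponentially decaying, and $k(0)>0$. If $k$ is decreasing, balls minimize it by the Riesz inequality, see \cite{CN}. Otherwise the assumption $R\geq R_0$ is needed: when $k(e_1)>k(0)$, a small ball does worse than two balls of half its volume at distance one; see also \cite{BB}. Moreover, if $k$ is replaced by the uniform measure on a circle, no large disc is a minimizer \cite{GK}. Hence isotropy and submodularity alone do not suffice.

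The proof starts from the fact that every foliation of the space gives a linear lower bound for a submodular functional. With concentric spheres, this splits the deficit into a positive term, which counts the pairs $x\in E$, $y\notin E$ with $|y|<|x|$, and a negative term of lower order. For the perimeter, such a splitting is the basis of \cite{FJ}. In Section~\ref{two} we use it to show that a sequence of counterexamples is described, in the limit, by one function on the sphere. The passage from an arbitrary set to such a function along rays, with no regularity theory, is a technique used for Riesz-type energies in \cite{Ch,FL,FP}. Here it must be carried out while the range of the interaction, relative to $R$, tends to zero. In Section~\ref{three} we perturb the foliation and reach a contradiction with the spectral gap of the sphere, as in Fuglede \cite{Fu}.

The entropy itself is not admissible, because $\eta$ is not Lipschitz. We write it as an integral of Fredholm determinants, which are admissible, and show that the remainder in Theorem~\ref{thmB} absorbs the singular part of the integral. Since we argue by compactness, $R_0$ is not explicit. We do not know whether Theorem~\ref{thmA} holds for all volumes, or for the Fermi gas at zero temperature.

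\section{Reduction to a function on the sphere}\label{two}

Let $\Sp=\partial B_1$. For a set with $|E|=|B_R|$ we put
\begin{align*}
f_E=\chi_{E/R}-\chi_{B_1}\,, && \gamma(E)^2=\int|f_E(x)|\,\min\big\{1,\big||x|-1\big|\big\}\,dx\,.
\end{align*}
Then $\gamma(E)^2\leq2|B_1|$. Treating separately the points within distance $\gamma(E)$ of $\Sp$, we find
\begin{equation}\label{l1}
|B_1|\,\delta(E)\leq\|f_E\|_{L^1}\leq C_N\gamma(E)\,.
\end{equation}
We call $E$ \emph{centered} if $a\mapsto\int_Ee^{-|x-a|^2/R^2}dx$ is maximal at $a=0$. Every set has a centered translate. This section is occupied by the proof of the following statement.

\begin{prop}\label{reduction}
Let $F$ be strictly admissible, let $R_n\to\infty$, and let $E_n$ be centered sets with $|E_n|=|B_{R_n}|$. Write $f_n=f_{E_n}$, $\gamma_n=\gamma(E_n)$, and assume that
\begin{equation}\label{absurd}
D_F(E_n)<\tfrac1n\,R_n^{N-1}\gamma_n^2\,.
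\end{equation}
Then $0<\gamma_n\to0$, and
\begin{equation}\label{conc}
\int_{\{||x|-1|>b\}}|f_n|=o(\gamma_n^2)\qquad\text{for every }b>0\,.
\end{equation}
Moreover, there is $v\in L^2(\Sp)$ such that, along a subsequence,
\begin{align}\label{profile}
\frac1{\gamma_n}\int f_n\psi\to\int_{\Sp}v\psi\quad\text{for all bounded continuous }\psi\,, && \int_{\Sp}v^2\geq2\,,
\end{align}
and $v$ is orthogonal to the spherical harmonics of degree $0$ and $1$.
\end{prop}

\subsection{Some facts about submodular functionals}

Subtracting a multiple of the volume does not change the deficit. In this section and in \S\ref{secfug} we can therefore assume that $h(\Sigma;x)=0$ whenever $\Sigma$ is a half-space and $x\in\partial\Sigma$.

Given a continuous $\varphi:\R^N\to\R$ whose level sets are negligible, we set
\[
h_\varphi(x)=h\big(\{\varphi<\varphi(x)\};x\big)\,.
\]
The next lemma is a continuous version of the greedy bound of Edmonds and Lov\'asz \cite{Ed,Lo}. For nonlocal perimeters it is the calibration of \cite{Ca,Pa}.

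\begin{lemma}\label{greedy}
If $F$ is admissible and $|E|<\infty$, then
\begin{equation}\label{eqgreedy}
F(E)=\int_Eh\big(E\cap\{\varphi<\varphi(x)\};x\big)\,dx\geq\int_Eh_\varphi\,,
\end{equation}
with equality if $E$ is a sublevel set of $\varphi$.
\end{lemma}
\begin{proof}
Cut $E$ along level sets of $\varphi$ into $m$ slices of equal measure, and add them one at a time using \eqref{first}. Since $|h(\rho;x)-h(\rho';x)|\leq\Lambda\|\rho-\rho'\|_{L^1}$, the identity holds with an error at most $\Lambda|E|^2/m$, and we let $m\to\infty$. The inequality holds because $h$ is nonincreasing in $\rho$.
\end{proof}

\subsection{Notation and first estimates}

We put $H(r)=h(B_r;x)$ for $|x|=r$, and
\[
\cE_F(E)=F(E)-\int_EH(|x|)\,dx\,.
\]
By Lemma~\ref{greedy}, $\cE_F\geq0$ and $\cE_F(B_r)=0$. If we increase the radius of $B_r$ at unit speed by a dilation about $x\in\partial B_r$, the normal velocity at $y\in\partial B_r$ is $|x-y|^2/(2r^2)$. Hence \eqref{second} gives
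\begin{equation}\label{Hprime}
-r^2H'(r)=\frac12\int_{\partial B_r}j(B_r;x,y)\,|x-y|^2\,d\mathcal H^{N-1}(y)\,.
\end{equation}
So $H$ is bounded and nonincreasing, and it tends to $0$ by our normalization. For $y'\in\R^{N-1}$ let $j_0(y')=j(\{y_N<0\};0,(y',0))$, which is a radial function. By dominated convergence,
\begin{align}\label{sigma}
\lim_{r\to\infty}r^2H'(r)=-(N-1)\sigma\,, && \sigma=\frac1{2(N-1)}\int_{\R^{N-1}}j_0(y')|y'|^2\,dy'\,.
\end{align}
If $F$ is strictly admissible then $\sigma>0$. We will also use the finite quantity
\[
M(F)=\sup_{r\geq1}r^2|H'(r)|+\int_{B_1}\big(H(|x|)-H(1)\big)\,dx\,,
\]
which does not depend on the normalization.

\begin{lemma}\label{rough}
Let $F$ be admissible, $R\geq2$, $|E|=|B_R|$ and $E'=E\cup B_{R/2}$. Then
\begin{equation}\label{split}
D_F(E)\geq\cE_F(E')-\int_{E'\Delta B_R}\big|H(|x|)-H(R)\big|\,dx-C_NM(F)\frac{|E'\setminus E|}R\,.
\end{equation}
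In particular,
\begin{equation}\label{eqrough}
D_F(E)\geq\cE_F(E')-C_NM(F)R^{N-1}\gamma(E)^2\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $r=R/2$. For $a\in B_r$, let $\varphi_a$ be the function with sublevel sets $a+s(B_r-a)$, $s>0$. These are balls containing $a$, so $h_{\varphi_a}(x)\leq H(|x-a|/2)$, and one of them is $B_r$. By submodularity and Lemma~\ref{greedy},
\[
F(E)-F(E')\geq F(E\cap B_r)-F(B_r)\geq-\int_{B_r\setminus E}H(|x-a|/2)\,dx\,.
\]
We average over $a\in B_r$. Since $H\geq0$, and $H(s)\leq M(F)/s$ for $s\geq1$, the average of the last integrand is at most $2^N|B_r|^{-1}\int_{B_r}H(|y|)\,dy\leq C_NM(F)/R$. On the other hand,
\[
F(E')-F(B_R)=\cE_F(E')+\int(\chi_{E'}-\chi_{B_R})\big(H(|x|)-H(R)\big)\,dx+H(R)|E'\setminus E|\,,
\]
and \eqref{split} follows. To obtain \eqref{eqrough}, note that $|E'\setminus E|\leq2R^N\gamma(E)^2$, and that $|H(Rs)-H(R)|\leq2M(F)R^{-1}\min\{1,|s-1|\}$ for $s\geq1/2$.
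\end{proof}

We will compare $F$ with the nonlocal perimeter
\begin{align*}
P(\rho)=\iint k(x-y)\rho(x)\big(1-\rho(y)\big)\,dx\,dy\,, && k(x)=(1-|x|)_+\,.
\end{align*}
It is admissible and normalized, with $h=k*(1-2\rho)$ and $j=2k(x-y)$. The identity in \eqref{eqgreedy} gives
\begin{equation}\label{inversions}
\cE_P(E)=2\iint_{\{|y|<|x|\}}k(x-y)\chi_E(x)\chi_{E^c}(y)\,dx\,dy\,.
\end{equation}
Let $F$ be strictly admissible. After a dilation of the space, which changes \eqref{absurd} only by a constant factor, we may assume that
\begin{equation}\label{dominates}
F-\lambda P\ \text{ is admissible for some }\lambda>0\,.
\end{equation}

\begin{lemma}\label{lemP}
For every set $U$ of finite measure and every $a\in\R^N$,
\begin{align*}
|U\Delta(U+a)|\leq C_N(1+|a|)P(U)\,, && |U|\leq C_N\big(1+|U|^{1/N}\big)P(U)\,.
\end{align*}
\end{lemma}
\begin{proof}
The function $d(a)=|U\Delta(U+a)|$ is subadditive and $\int kd=2P(U)$. For $|a|\leq1/4$, averaging $d(a)\leq d(a')+d(a-a')$ over $|a'|<1/4$ gives $d(a)\leq C_NP(U)$. The first inequality follows by subadditivity. The second one follows from the first, because the mean of $d$ over the centered ball of volume $2|U|$ is at least $|U|$.
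\end{proof}

\subsection{Sets with a small deficit}

We first need a qualitative form of Theorem~\ref{thmB}. We deduce it from the quantitative isoperimetric inequality \cite{FMP}, which states that $\Per(A)\geq(1+c_N\delta(A)^2)\Per(B_r)$ whenever $|A|=|B_r|$.

\begin{lemma}\label{small}
Let $F$ satisfy \eqref{dominates}. If $|E_n|=|B_{R_n}|$, $R_n\to\infty$ and $D_F(E_n)\leq o(R_n^{N-1})$, then $\delta(E_n)\to0$.
\end{lemma}
\begin{proof}
Let $g(A;x)$ be the mean over $e\in\Sp$ of $h(A\cap\{y:(y-x)\cdot e<0\};x)$. This function is continuous and invariant under isometries. By \eqref{second} and by \eqref{eqgreedy} with linear $\varphi$,
\begin{align}\label{density}
0\leq g(A;x)\leq\Lambda\int_{A^c}e^{-|x-y|/\Lambda}\,dy\,, && F(A)=\int_Ag(A;x)\,dx\,.
\end{align}
So normalized admissible functionals are nonnegative on sets, and \eqref{dominates} gives $F\geq\lambda P$. Let $g_0(s)$ be the value of $g$ for a half-space and a point at depth $s$ in it. By \eqref{density}, $F(B_R)/\Per(B_R)\to\int_0^\infty g_0$. By \eqref{sigma} the same ratio tends to $\sigma$. Hence $\int_0^\infty g_0=\sigma$.

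We drop the index $n$. By assumption $F(E)\leq(\sigma+o(1))\Per(B_R)$, so $P(E)\leq CR^{N-1}$. Let $G$ be the Gaussian probability density of width $L=\sqrt R$, and let $w=G*\chi_E$. Then $|\nabla w|\leq C/L$ and $|\nabla^2w|\leq C/L^2$, while Lemma~\ref{lemP} gives
\begin{equation}\label{wclose}
\|w-\chi_E\|_{L^1}\leq CLR^{N-1}\,.
\end{equation}
The function $w$ is analytic and not constant, so its level sets are negligible. By Lemma~\ref{greedy} with $\varphi=-w$,
\begin{equation}\label{jensen}\begin{split}
F(E)&\geq\int G(a)\int_{E+a}h_{-w}\,dx\,da=\int w\,h_{-w}=\int_0^1F(\{w>t\})\,dt\\
&=\int\int_0^{w(x)}g(\{w>t\};x)\,dt\,dx\,.
\end{split}\end{equation}

Fix $\eps\in(0,1/4)$, and let $x$ satisfy $w(x)>\eps$ and $|\nabla w(x)|\geq\eps^2/L$. For fixed $s>0$ and $t=w(x)-s|\nabla w(x)|$, Taylor's formula gives
\[
\{w>t\}-x=\Big\{y:\ \frac{\nabla w(x)}{|\nabla w(x)|}\cdot y+O\Big(\frac{|y|^2}{\eps^2L}\Big)>-s\Big\}\,.
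\]
Therefore $g(\{w>t\};x)\to g_0(s)$, uniformly in such $x$. By Fatou's lemma, the last inner integral in \eqref{jensen} is at least $(\sigma-o(1))|\nabla w(x)|$ at these points. By \eqref{wclose}, the set $\{\eps<w<1-\eps\}$ has measure at most $CLR^{N-1}/\eps$, so its points with $|\nabla w|<\eps^2/L$ contribute at most $C\eps R^{N-1}$ to $\int|\nabla w|$. Altogether,
\[
\int_{\{\eps<w<1-\eps\}}|\nabla w|\leq\big(1+C\eps+o(1)\big)\Per(B_R)\,.
\]
By the coarea formula there is $t\in(\eps,1-\eps)$ such that $A=\{w>t\}$ satisfies $\Per(A)\leq(1+C\eps+o(1))\Per(B_R)$. Also $|A\Delta E|=o(R^N)$, by \eqref{wclose}. The inequality of \cite{FMP} now yields $\limsup\delta(E_n)\leq C\sqrt\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Concentration near the sphere}

The next two lemmas concern only $P$. In both we consider sets with $|E_n|=|B_{R_n}|$ such that
\begin{align}\label{hypP}
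R_n\to\infty\,, && 0<\gamma_n\to0\,, && D_P(E_n)\leq CR_n^{N-1}\gamma_n^2\,,
\end{align}
and we omit the index $n$ when no confusion can arise.

\begin{lemma}\label{lemconc}
If \eqref{hypP} holds, then so does \eqref{conc}.
\end{lemma}
\begin{proof}
We may assume $b<1/2$. The part of $E\Delta B_R$ where $||x|-R|>bR/4$ has measure at most $4R^N\gamma^2/b$. By averaging, there is $d\in(bR/2,bR)$ such that the part of $E\Delta B_R$ within distance $1$ of $\partial B_{R-d}\cup\partial B_{R+d}$ has measure at most $C_bR^{N-1}\gamma^2$. Let
\begin{align*}
U=(E\Delta B_R)\cap\big\{\big||x|-R\big|>d\big\}\,, && \widetilde E=E\Delta U\,.
\end{align*}
Recall that $2P(A)=\iint k(x-y)|\chi_A(x)-\chi_A(y)|$. The integrands for $\widetilde E$ and for $U$ add up to the one for $E$, unless $x$ and $y$ are separated by one of the two spheres and at least one of them belongs to $E\Delta B_R$. Hence
\[
P(\widetilde E)+P(U)\leq P(E)+C_bR^{N-1}\gamma^2\,.
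\]
By the Riesz rearrangement inequality, $P(\widetilde E)\geq P(B_r)$, where $|B_r|=|\widetilde E|\geq|B_R|-|U|$ and $r\geq R/2$. The function $H$ associated with $P$ satisfies $0\leq H(s)\leq C/s$, so $P(B_r)\geq P(B_R)-C|U|/R$. Since $|U|\leq C_bR^N\gamma^2$, we get $P(U)\leq C_bR^{N-1}\gamma^2$ from \eqref{hypP}. Lemma~\ref{lemP} then gives
\[
|U|\leq C_b\big(1+R\gamma^{2/N}\big)R^{N-1}\gamma^2=o(R^N\gamma^2)\,.\qedhere
\]
\end{proof}

\subsection{The limit function}

We now show that the quantity $\gamma_n^2$ cannot be lost in the limit, either through oscillations along the sphere or through gaps along the rays.

\begin{lemma}\label{lemprofile}
If \eqref{hypP} holds, then there is $v\in L^2(\Sp)$ satisfying \eqref{profile} along a subsequence.
\end{lemma}
\begin{proof}
By \eqref{eqrough} applied to $P$, and by \eqref{inversions},
\begin{equation}\label{fewinv}
\iint_{\{R/2<|y|<|x|\}}k(x-y)\chi_E(x)\chi_{E^c}(y)\,dx\,dy\leq CR^{N-1}\gamma^2\,.
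\end{equation}
Fix $b\in(0,1/4)$. The constants below do not depend on $b$, provided $n$ is large. For $\xi\in\Sp$ let $\chi(s,\xi)$ be $\chi_E(R(1+s)\xi)$ if $|s|<b$, be $1$ if $s\leq-b$, and be $0$ if $s\geq b$. For $\tau>0$ and $\theta\in(0,\pi)$, let $m(\tau,\theta)$ be the mean of
\[
\int_\R\chi(s,\xi)\big(1-\chi(s-\tau,\xi')\big)\,ds
\]
over the pairs $\xi,\xi'\in\Sp$ at geodesic distance $\theta$. The integrand vanishes unless both $s$ and $s-\tau$ lie in $(-b,b)$. In particular, $m=0$ for $\tau\geq2b$.

Choose an integer $\ell$ such that $a=2b/\ell$ lies between $1/(16R)$ and $1/(8R)$. If $\tau,\theta<a$, the points $R(1+s)\xi$ and $R(1+s-\tau)\xi'$ are at distance less than $1/2$. Writing \eqref{fewinv} in polar coordinates, we obtain
\[
\int_0^a\!\!\int_0^am(\tau,\theta)\,\theta^{N-2}\,d\tau\,d\theta\leq CR^{-N-1}\gamma^2\leq Ca^{N+1}\gamma^2\,.
\]
We pass to the scale $b$ by subadditivity, as in the compactness proof of \cite{BBM}. Dividing the arc from $\xi$ to $\xi'$ into $\ell$ equal parts, and using that $\alpha_0(1-\alpha_\ell)\leq\sum_{i<\ell}\alpha_i(1-\alpha_{i+1})$ for $\alpha_i\in\{0,1\}$, we see that $m(\ell\tau,\ell\theta)\leq\ell\,m(\tau,\theta)$. Therefore
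\begin{equation}\label{macro}
\int_0^{2b}\!\!\int_0^\infty m(\tau,\theta)\,\theta^{N-2}\,d\tau\,d\theta\leq C\ell^{N+1}a^{N+1}\gamma^2\leq Cb^{N+1}\gamma^2\,.
\end{equation}

Next, define
\begin{align*}
v_{n,b}(\xi)=\int_{-b}^bf_n((1+s)\xi)\,ds\,, && p_{n,b}(\xi)=\int_{-b}^b|s|\,|f_n((1+s)\xi)|\,ds\,.
\end{align*}
For $|s|<b$ we have $\chi(s,\xi)=\chi_{\{s<0\}}+f_n((1+s)\xi)$. Expanding the products gives
\begin{multline*}
\iint_{\{s'<s\}}\Big[\chi(s,\xi)\big(1-\chi(s',\xi')\big)+\chi(s,\xi')\big(1-\chi(s',\xi)\big)\Big]\,ds\,ds'\\
=p_{n,b}(\xi)+p_{n,b}(\xi')-v_{n,b}(\xi)\,v_{n,b}(\xi')\,.
\end{multline*}
Let $\mathcal A_b$ be the operator on $L^2(\Sp)$ which averages over caps of radius $2b$. It is compact and has norm $1$. By the last identity, \eqref{macro} implies
\begin{equation}\label{key}
2\int_{\Sp}p_{n,b}\leq\int_{\Sp}v_{n,b}\,\mathcal A_bv_{n,b}+Cb^2\gamma_n^2\,.
\end{equation}

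By Lemma~\ref{lemconc}, $\int_{\Sp}p_{n,b}=(1+o(1))\gamma_n^2$. Since $|f_n|\leq1$, we also have $v_{n,b}^2\leq4p_{n,b}$. So $v_{n,b}/\gamma_n$ is bounded in $L^2(\Sp)$, and a subsequence converges weakly to some $v$. By \eqref{conc}, the same subsequence and the same $v$ work for every $b$. Since $b$ is arbitrarily small, the convergence in \eqref{profile} follows from \eqref{l1} and \eqref{conc}. Finally, dividing \eqref{key} by $\gamma_n^2$ and using the compactness of $\mathcal A_b$, we get $2\leq\int_{\Sp}v^2+Cb^2$. We conclude by letting $b\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
We have $\gamma_n>0$ because the inequality \eqref{absurd} is strict. By Lemma~\ref{small} there are points $a_n$ with $|(E_n/R_n)\Delta(a_n+B_1)|\to0$. Hence the function $a\mapsto\int_{E_n/R_n}e^{-|x-a|^2}dx$ differs by $o(1)$, uniformly, from a fixed strictly decreasing function of $|a-a_n|$. Since $E_n$ is centered, $a_n\to0$, and thus $\gamma_n\to0$.

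Applying \eqref{eqrough} to $F-\lambda P$, we find $\lambda D_P(E_n)\leq D_F(E_n)+CR_n^{N-1}\gamma_n^2$. So \eqref{hypP} holds, and Lemmas~\ref{lemconc} and~\ref{lemprofile} give \eqref{conc} and \eqref{profile}. The volume constraint and the centering give $\int f_n=0$ and $\int f_n(x)\,xe^{-|x|^2}dx=0$. The orthogonality follows from \eqref{profile}.
\end{proof}

\section{Conclusion}\label{three}

We first prove Theorem~\ref{thmB} by a second order computation, and then apply it to the entropy.

\subsection{A perturbed foliation}\label{secfug}

For $u\in C^3(\Sp)$ we define $\varphi_u(r\xi)=re^{-u(\xi)}$, where $r\geq0$ and $\xi\in\Sp$. We denote by $\Delta_{\Sp}$ the Laplace--Beltrami operator.

\begin{lemma}\label{linear}
Let $F$ be admissible and $\|u\|_{C^3}\leq t$. As $r\to\infty$ and $t\to0$, uniformly in $u$ and $\xi$,
\[
h_{\varphi_u}(r\xi)=H(r)-\frac\sigma r\,\Delta_{\Sp}u(\xi)+o\Big(\frac tr\Big)\,.
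\]
\end{lemma}
\begin{proof}
Adding a constant to $u$ does not change $h_{\varphi_u}$, so we assume $u(\xi)=0$. The boundary of $\{\varphi_u<1\}$ passes through $\xi$, and there the sum of its principal curvatures is $N-1-\Delta_{\Sp}u(\xi)+O(t^2)$. Rotate this set about the point $\xi$ by an angle $O(t)$, so that it becomes tangent to $B_1$, and call the result $\Omega$. Then $h_{\varphi_u}(r\xi)=h(r\Omega;r\xi)$ and $|\Omega\Delta B_1|\leq Ct$.

Take coordinates $(y',y_N)$ with origin at the point of tangency and with $e_N=\xi$. In the cylinder $\mathcal C=\{|y'|<1/2,\ |y_N|<1/2\}$, the sets $\Omega$ and $B_1$ are the subgraphs of two functions $\zeta$ and $\zeta_0$. Both vanish at $0$ together with their gradients, and $\|\zeta-\zeta_0\|_{C^3}\leq Ct$. The matrix $Q=\nabla^2(\zeta-\zeta_0)(0)$ satisfies $\tr Q=\Delta_{\Sp}u(\xi)+O(t^2)$.

We compute $h(r\Omega;r\xi)-H(r)$ by \eqref{second}. The points outside $r\mathcal C$ contribute at most $Ctr^Ne^{-r/(2\Lambda)}=o(t/r)$. Inside $r\mathcal C$, for each $y'$ we integrate $-j$ over a vertical segment of signed length
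\[
r(\zeta-\zeta_0)(y'/r)=\frac{Qy'\cdot y'}{2r}+O\Big(\frac{t|y'|^3}{r^2}\Big)\,.
\]
For fixed $y'$ this segment shrinks to the point $(y',0)$, and both dilated sets converge to $\{y_N<0\}$. So $j$ tends to $j_0(y')$ on the segment. By dominated convergence, the contribution of $r\mathcal C$ is
\[
-\frac1{2r}\int_{\R^{N-1}}j_0(y')\,Qy'\cdot y'\,dy'+o\Big(\frac tr\Big)=-\frac\sigma r\tr Q+o\Big(\frac tr\Big)\,.\qedhere
\]
\end{proof}

In view of \eqref{l1}, Theorem~\ref{thmB} is contained in the next proposition.

\begin{prop}\label{fuglede}
If $F$ is strictly admissible, there are $R_0,\,c>0$ such that $D_F(E)\geq cR^{N-1}\gamma(E)^2$ for every centered set with $|E|=|B_R|$ and $R\geq R_0$.
\end{prop}
\begin{proof}
Otherwise there is a sequence as in Proposition~\ref{reduction}. We pass to the subsequence given there and omit the index $n$. Let $Y$ be the projection of $v$ on the spherical harmonics of degree at most $d$, with $d$ so large that $\int_{\Sp}Y^2\geq1$. Only degrees at least $2$ occur in $Y$, so
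\begin{equation}\label{gap}
\Theta:=-\int_{\Sp}v\,\Delta_{\Sp}Y=\int_{\Sp}|\nabla Y|^2\geq2N\,.
\end{equation}
For $s\in[0,1]$ let $A_s=\{\varphi_{s\gamma Y}<R\}$ and $q_s(x)=h_{\varphi_{s\gamma Y}}(x)-H(|x|)$. By Lemma~\ref{linear}, uniformly for $r\geq R/2$,
\begin{equation}\label{qs}
q_s(r\xi)=-\frac{\sigma s\gamma}r\big(\Delta_{\Sp}Y(\xi)+o(1)\big)\,.
\end{equation}
Let $E'=E\cup B_{R/2}$. Lemma~\ref{greedy}, applied with $\varphi=\varphi_{\gamma Y}$ to $E'$ and to $A_1$, gives
\begin{equation}\label{three-terms}
\cE_F(E')\geq\cE_F(A_1)-\int(\chi_{A_1}-\chi_{B_R})\,q_1+\int(\chi_{E'}-\chi_{B_R})\,q_1\,.
\end{equation}

We evaluate the three terms in units of $\Gamma=\sigma R^{N-1}\gamma^2$. On $\partial A_s$ we have $h(A_s;\cdot)=h_{\varphi_{s\gamma Y}}$. Thus \eqref{first} and \eqref{qs} yield
\[
\frac d{ds}\,\cE_F(A_s)=R^N\int_{\Sp}q_s\big(Re^{s\gamma Y}\xi\big)\,e^{Ns\gamma Y}\gamma Y=s\,\Gamma\big(\Theta+o(1)\big)\,.
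\]
Since $\cE_F(A_0)=0$, we get $\cE_F(A_1)=\Gamma(\Theta/2+o(1))$. By \eqref{qs}, the first integral in \eqref{three-terms} is $\Gamma(\Theta+o(1))$. By \eqref{qs}, \eqref{l1}, \eqref{conc} and \eqref{profile}, the second one is
\[
-\frac\Gamma\gamma\int_{\{|x|>1/2\}}f_E(x)\,\frac{\Delta_{\Sp}Y(x/|x|)+o(1)}{|x|}\,dx=\Gamma\big(\Theta+o(1)\big)\,.
\]
Recalling \eqref{gap}, we conclude that $\cE_F(E')\geq\Gamma(N+o(1))$.

We now use \eqref{split}. Its last term is $o(\Gamma)$ by \eqref{conc}. By \eqref{sigma} and \eqref{conc}, the integral in it equals
\[
\big((N-1)\sigma+o(1)\big)R^{N-1}\int_{\{|x|>1/2\}}|f_E(x)|\,\Big|1-\frac1{|x|}\Big|\,dx=\Gamma\big(N-1+o(1)\big)\,.
\]
Hence $D_F(E)\geq\Gamma(1+o(1))$, which contradicts \eqref{absurd}.
\end{proof}

\subsection{Fredholm determinants}

From now on $K$ is as in (F), (B) or (L). In the first two cases $K$ is the Fourier multiplier $1/\vartheta$, with $\vartheta(p)=e^{\beta(|p|^2-\mu)}\pm1$. This multiplier is analytic and has Gaussian decay in a complex tube around $\R^N$. In case (L), $K(x,y)$ is a phase times a polynomial in $|x-y|^2$ times $e^{-|x-y|^2/4}$. So in all cases
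\begin{equation}\label{Kdecay}
|K(x,y)|\leq Ce^{-|x-y|/C}\,.
\end{equation}
Each isometry of $\R^N$ acts on $L^2$ by a map which commutes with $K$. In case (L), translations must be combined with a change of gauge, and reflections with complex conjugation.

Let $\phi_x=K^{1/2}(\cdot,x)$. It depends continuously on $x$ in $L^2$, and $\|\phi_x\|^2=K(0,0)>0$. For $\rho\in\cD$ let $T_\rho=K^{1/2}\rho K^{1/2}$, so that $0\leq T_\rho\leq\|K\|$ and $\tr T_\rho=K(0,0)\int\rho$. For $z>-1/\|K\|$ we define
\begin{align*}
F_z(\rho)=\log\det(1+zT_\rho)\,, && W_{z,\rho}(x,y)=\big\langle\phi_x,(1+zT_\rho)^{-1}\phi_y\big\rangle\,,
\end{align*}
the first for $\rho\in\cD\cap L^1$ and the second for all $\rho\in\cD$.

\begin{lemma}\label{det}
The functional $F_z$ is admissible, with
\begin{align}\label{hj}
h(\rho;x)=zW_{z,\rho}(x,x)\,, && j(\rho;x,y)=z^2|W_{z,\rho}(x,y)|^2\,.
\end{align}
If $J$ is a compact subset of $(-1/\|K\|,\infty)$ of positive measure, then the functional $S_J(\rho)=\int_J(F_z(\rho)-z\tr T_\rho)\,z^{-2}dz$ is strictly admissible.
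\end{lemma}
\begin{proof}
Differentiating along segments gives \eqref{first} and \eqref{second} with the functions \eqref{hj}, which are invariant under isometries. They are continuous, because $T_\rho$ is strongly continuous in $\rho$. For $S_J$ we get $j=\int_J|W_{z,\rho}|^2\,dz$. It remains to bound $W=W_{z,\rho}$, uniformly in $\rho\in\cD$ and $z\in J$.

For the decay we use the argument of Combes and Thomas \cite{CT}. The function $W$ is the kernel of
\[
K-zK\sqrt\rho\,\big(1+z\sqrt\rho K\sqrt\rho\big)^{-1}\sqrt\rho\,K\,.
\]
If $\psi$ is bounded and $\eps$-Lipschitz, with $\eps$ small, then $\|e^\psi Ke^{-\psi}-K\|\leq C\eps$ by \eqref{Kdecay} and Schur's test. So the inverse above stays uniformly bounded after conjugation by $e^\psi$. Taking $\psi=\eps\min\{|\cdot-y|,|x-y|\}$ and using \eqref{Kdecay} again, we obtain $|W(x,y)|\leq Ce^{-\eps|x-y|}$. For the lower bound, note that
\[
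|W(0,y)|\geq\frac{K(0,0)}{1+|z|\,\|K\|}-C\|\phi_y-\phi_0\|\,.\qedhere
\]
\end{proof}

These constants degenerate as $z\to\infty$. For large $z$, however, we only need to control $M(F_z)$, which involves nothing but balls.

\begin{lemma}\label{tail}
Let $z\geq1$, $r\geq1$, let $A$ be $B_r$ or its complement, and let $W=W_{z,A}$. Then, with $C$ depending only on $K$,
\begin{align}
zW(x,x)&\leq C\sqrt z &&\text{for }x\in\overline A\,,\label{tail1}\\
z^2\int_{\partial B_r}|W(x,y)|^2|x-y|^2\,d\mathcal H^{N-1}(y)&\leq C\sqrt z &&\text{for }x\in\partial B_r\,.\label{tail2}
\end{align}
\end{lemma}
\begin{proof}
Let $\cV$ be the range of $K^{1/2}$. We give it the norm $\|f\|_\cV^2=\int\vartheta|\hat f|^2$ in cases (F) and (B), and the $L^2$ norm in case (L). Then $W$ is the reproducing kernel of $\cV$ for the scalar product
\[
\cQ(f,g)=\langle f,g\rangle_\cV+z\int_A\bar fg\,,
\]
and we write $\cQ(f)=\cQ(f,f)$. Let $\Pi=-i\nabla$ in cases (F) and (B), and $\Pi=(-i\partial_1+x_2/2,\,-i\partial_2-x_1/2)$ in case (L). Every product of components of $\Pi$ is bounded from $\cV$ to $L^2$.

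Each $x\in\overline A$ lies in a closed unit ball $B'\subseteq\overline A$. By Sobolev embedding and interpolation, for a large integer $m=m(N)$,
\[
|f(x)|^2+|\Pi f(x)|^2\leq C\|f\|_{L^2(B')}^{7/4}\|f\|_{H^m(B')}^{1/4}\leq Cz^{-7/8}\big(z\|f\|^2_{L^2(B')}+\|f\|^2_{H^m(B')}\big)\,.
\]
Here the $H^m$ norm is defined with $\Pi$, so $C$ does not depend on the position of $B'$. We can integrate this over $x\in\partial B_r$, because the part of $\partial B_r$ within distance $2$ of any point has bounded area. With $\kappa=Cz^{-7/8}$ we obtain
\begin{equation}\label{trace}
\sup_{\overline A}\big(|f|^2+|\Pi f|^2\big)+\int_{\partial A}\big(|f|^2+|\Pi f|^2\big)\leq\kappa\,\cQ(f)\qquad\text{for all }f\in\cV\,.
\end{equation}
Let $w=W(\cdot,x)$. Then $\cQ(w)=w(x)\leq\sqrt{\kappa\cQ(w)}$, that is, $\cQ(w)=W(x,x)\leq\kappa$. This proves \eqref{tail1}.

For \eqref{tail2}, we translate $A$ so that $x=0$. We must show that
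\begin{equation}\label{goal}
\int_{\partial A}|y_lw|^2\leq C\kappa^2z^{1/4}\qquad\text{for }l=1,\dots,N\,.
\end{equation}
The function $w$ decays exponentially and satisfies $w=K(\delta_0-z\chi_Aw)$, so it is a Schwartz function.

In cases (F) and (B), this equation gives $\||\Pi|^{12}w\|_\cV\leq Cz$. By H\"older's inequality,
\[
\||\Pi|w\|_\cV^2\leq C\kappa^{11/12}z^{1/6}\leq C\kappa z^{1/4}\,.
\]
Let $g=y_lw$. Differentiating the Fourier transform of the equation, we find
\[
\vartheta\,\hat g+z\,\widehat{\chi_Ag}=-i(\partial_l\vartheta)\,\hat w\,.
\]
Since $|\nabla\vartheta|\leq C|p|\vartheta$, it follows that $g\in\cV$ and that $\cQ(g)\leq C\|g\|_\cV\||\Pi|w\|_\cV$. Hence $\cQ(g)\leq C\kappa z^{1/4}$, and \eqref{trace} gives \eqref{goal}.

In case (L), the symmetric operator $X=y_1+\Pi_2$ commutes with $\Pi_1$ and $\Pi_2$. So it preserves the Schwartz functions of $\cV$. Let $g=Xw$. An integration by parts in $A$ gives
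\[
\cQ(g)\leq|\cQ(w,Xg)|+z\int_{\partial A}|w||g|=|\Pi_2g(0)|+z\int_{\partial A}|w||g|\leq(1+z\kappa)\sqrt{\kappa\,\cQ(g)}\,,
\]
where we used the reproducing property and \eqref{trace}. So again $\cQ(g)\leq C\kappa z^{1/4}$. Since $y_1w=g-\Pi_2w$, \eqref{trace} gives \eqref{goal} for $l=1$. For $l=2$ we use $X=y_2-\Pi_1$.
\end{proof}

\subsection{The entropy}

\begin{proof}[Proof of Theorem~\ref{thmA}]
In cases (F) and (L), and in case (B), we have respectively
\begin{align*}
\eta(t)=\int_{-1}^\infty\big(\log(1+zt)-t\log(1+z)\big)\frac{dz}{z^2}\,, && \eta(t)=\int_1^\infty\log(1+zt)\,\frac{dz}{z^2}\,.
\end{align*}
In the first formula both sides vanish at $t=0,1$ and have the same second derivative. The second formula is an integration by parts. Call $I$ the interval of integration. The integrands are nonnegative, and $T_E$ has the same nonzero eigenvalues as $\chi_EK\chi_E$. So we can sum over these eigenvalues under the integral sign.

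For $r\geq1$ and $z\geq1$, \eqref{tail1} and the bound $W_{s,\rho}(x,x)\leq K(0,0)$ for $s\geq0$ give
\begin{equation}\label{Fball}
F_z(B_r)=\int_0^z\!\!\int_{B_r}W_{s,B_r}(x,x)\,dx\,ds\leq C|B_r|\sqrt z\,.
\end{equation}
For $|z|<1$ we have $\log(1+zt)-t\log(1+z)\leq t(z-\log(1+z))$. These two estimates show that $S(B_R)<\infty$ for $R\geq1$. We may assume that $S(E)<\infty$ and that $E$ is centered. Since $\tr T_E=\tr T_{B_R}$,
\begin{equation}\label{decomp}
S(E)-S(B_R)=\int_ID_{F_z}(E)\,\frac{dz}{z^2}\,.
\end{equation}

We estimate $M(F_z)$ near the singular ends of $I$. For $z\geq1$ the function $h$ in \eqref{hj} is nonnegative, so the integral in the definition of $M(F_z)$ is at most $F_z(B_1)$. Then \eqref{Hprime}, \eqref{tail2} and \eqref{Fball} give
\begin{equation}\label{M1}
M(F_z)\leq C\sqrt z\qquad\text{for }z\geq1\,.
\end{equation}
In case (F) we have $\|K\|<1$, so the end $z=-1$ is covered by Lemma~\ref{det}. In case (L), let $-1<z\leq-1/2$ and $z'=-z/(1+z)\geq1$. On the range of $K$ we have $1+zT_\rho=(1+z)(1+z'T_{1-\rho})$, and therefore $zW_{z,\rho}=-z'W_{z',1-\rho}$. Now $h\leq0$, so the integral in $M(F_z)$ is at most $|B_1||H(1)|$. Lemma~\ref{tail}, applied to complements of balls, yields
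\begin{equation}\label{M2}
M(F_z)\leq C(1+z)^{-1/2}\qquad\text{for }-1<z\leq-1/2\,.
\end{equation}

Let $c$ be the constant of Proposition~\ref{fuglede} for the functional $S_{[1,2]}$, and let $C_N$ be the one in \eqref{eqrough}. By \eqref{M1} and \eqref{M2}, there is a compact interval $J\subseteq\overline I\cap(-1/\|K\|,\infty)$, containing $[1,3]$, such that
\[
C_N\int_{I\setminus J}M(F_z)\,\frac{dz}{z^2}\leq\frac c2\,.
\]
Let $J'$ be the closure of $J\setminus[1,2]$. Take $R_0\geq2$ so large that Proposition~\ref{fuglede} applies to both $S_{[1,2]}$ and $S_{J'}$, and let $R\geq R_0$. In \eqref{decomp}, the interval $[1,2]$ contributes at least $cR^{N-1}\gamma(E)^2$, and $J'$ gives a nonnegative contribution. By \eqref{eqrough}, the set $I\setminus J$ contributes at least $-\frac c2R^{N-1}\gamma(E)^2$. Thus
\[
S(E)-S(B_R)\geq\frac c2\,R^{N-1}\gamma(E)^2\,,
\]
and \eqref{mainineq} follows from \eqref{l1}.
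\end{proof}

\begin{remark}
In case {\rm (F)}, $\exp F_{-1}(E)$ is the probability that $E$ contains no particle. The proof of Lemma~\ref{det} shows that $F_{-1}$ is strictly admissible. So, among regions of a given large volume, the ball is also the least likely to be empty.
\end{remark}

\end{document}
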